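\documentclass[11pt]{article}
\usepackage{latexsym,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbf{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\dfn}[1]{\textbf{\emph{#1}}}
\newcommand{\pf}{\noindent\textit{Proof.}\enspace}
\newcommand{\eop}{\nobreak\hfill$\blacksquare$\goodbreak}
\newcommand{\sep}{\begin{center}------ O ------\end{center}}

\begin{document}
\title{A Short Proof of the Gaboriau--Lyons Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gaboriau and Lyons proved that the orbits of the Bernoulli shift of a
non-amenable group, with base $[0,1]$, can be cut into the orbits of a free
ergodic action of the free group $\F_2$. We give an elementary proof, in which
every point sends out five independent random edges. Four of them generate a
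relation that is ergodic on most of the space, and the fifth usually lies on no
cycle. Neither the theory of cost nor any theorem on percolation is needed.
\end{abstract}

\bigskip
\noindent
{\small\textbf{2020 Mathematics Subject Classification}: 37A20, 20E05, 43A07, 05C80}

\bigskip\bigskip

The first known obstruction to amenability, found by J.~von~Neumann
\cite{vN29}, is the presence of the free group $\F_2$ as a subgroup.
A.~Ol$'$shanskii \cite{Ol80} showed that there are non-amenable groups without
such a subgroup. D.~Gaboriau and R.~Lyons \cite{GL09} discovered that the
obstruction is nevertheless always present measurably, inside the orbits of a
Bernoulli shift. The purpose of this note is to prove their theorem by a short
direct construction.

Let $\Lambda$ be a countable group and $(K,\kappa)$ a standard probability
space. The \dfn{Bernoulli shift} with base $K$ is the action
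$(gy)(h)=y(g^{-1}h)$ of $\Lambda$ on $K^\Lambda$, with the product measure. We
give $[0,1]$ Lebesgue measure, and we write $\mu_p$ for the product measure on
$\{0,1\}^\Lambda$ under which each coordinate equals $1$ with probability $p$.

\begin{theorem}[Gaboriau--Lyons]\label{main}
Let $\Lambda$ be a countable non-amenable group. Then $[0,1]^\Lambda$ carries a
measure-preserving, essentially free, ergodic action of $\F_2$, almost every
orbit of which is contained in an orbit of the Bernoulli shift of $\Lambda$.
\end{theorem}

The same construction gives the version with a finite base, stated in
\cite[Th.~2]{GL09} for finitely generated groups.

\begin{theorem}[Gaboriau--Lyons]\label{discrete}
Let $\Lambda$ be a countable non-amenable group. There are an integer $n$ and
an open interval containing $1/2$ such that, for each $p$ in the interval, the
conclusion of Theorem~\ref{main} holds for the diagonal shift on
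$(\{0,1\}^\Lambda,\mu_p)^n$.
\end{theorem}

Both proofs in \cite{GL09} start from a random subgraph of a Cayley graph whose
infinite clusters have infinitely many ends. Ergodicity comes from the
indistinguishability theorem of Lyons and Schramm \cite{LS99}, and the action
of $\F_2$ from the theory of cost \cite{Ga00} and a theorem of Hjorth
\cite{Hj06}. Indistinguishability can be replaced by a theorem of Chifan and
Ioana \cite{CI10}; see Houdayer's account \cite{Ho12}. Thom \cite{Th16} found
an elementary way to obtain forests of large expected degree, which simplifies
part of the first step. Kun \cite{Ku13} constructed a free action with bounded
jumps by means of an infinite Lov\'asz local lemma. The theorem was extended to
equivalence relations by Bowen, Hoff and Ioana \cite{BHI18}, and to all
non-trivial bases by Bowen \cite{Bo19}, again through cost.

Two observations shorten the argument. First, the union of two
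\emph{independent} random graphs has an ergodic cluster relation on the set
where both have infinite clusters: an invariant function there depends only on
the first graph, and also only on the second. This replaces
indistinguishability. Second, there is no need to make this union acyclic. It
is enough to add a positive measure of edges that lie on no cycle, after which
the generators of $\F_2$ can be written down. This replaces cost, the
extraction of a treeing, and Hjorth's theorem.

Several ingredients are borrowed. The use of random graphs, the superposition
of two independent ones, and the passage to conjugates in our last step all
occur in \cite{GL09}. Bounding connection probabilities by the spectral radius
goes back to Benjamini and Schramm \cite{BS96}, and making that radius small by
taking powers to Pak and Smirnova-Nagnibeda \cite{PS00}. Lemmas~\ref{cycles}
and~\ref{infinite} are variants of these ideas, closest to \cite{Th16} and
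\cite{Ku13}. The first half of the proof of Lemma~\ref{ergodic} is the familiar
reason why mixing extensions preserve ergodicity; compare \cite{BHI18}.

\sep

All equivalence relations below are Borel, have countable classes and preserve
a finite measure. Such a relation is \dfn{ergodic} if every Borel union of
classes is null or conull. A map is \dfn{inner} for a relation if it sends each
point to an equivalent point. Inner Borel bijections preserve the measure.

For a probability measure $\nu$ on $\Lambda$, let $\rho(\nu)$ be the norm of
$P_\nu:=\sum_g\nu(g)\lambda(g)$, where $\lambda$ is the left regular
representation on $\ell^2(\Lambda)$. A Bernoulli shift of an infinite group is
mixing, and it is essentially free unless the base measure is a point mass.
Apart from this, we use three textbook facts.

\begin{itemize}
\item[(A)] \emph{Kesten's criterion} \cite{Kes59}. If $\Lambda$ is
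non-amenable, then $\rho(\nu)<1$ for some finitely supported probability
measure $\nu$.

\item[(B)] \emph{Ergodic relations.} Consider an ergodic relation on a
non-atomic standard probability space. Modulo null sets, there is an inner
bijection between any two Borel sets of equal measure \cite[Lem.~7.10]{KM04},
and the space has an ergodic inner automorphism \cite[Th.~3.5]{Kec10}.

\item[(C)] \emph{Mass transport.} On the union of the finite classes, a
non-negative Borel function has the same integral as its average over classes.
If $B$ is Borel, then for almost every $x\in B$ whose class is infinite, that
class contains infinitely many points of $B$.
\end{itemize}

Both parts of (C) follow from the equality of the expected mass sent and
received. For the first, let each point spread its value evenly over its class.
For the second, let each point whose class meets $B$ in a finite non-empty set
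spread a unit mass evenly over that set.

Graphs may have loops and multiple edges, and a walk may cross an edge in
either direction. A \dfn{cycle} is a closed walk of positive length that
repeats no edge. A \dfn{bridge} is an edge that lies on no cycle. Connected
components are called \dfn{clusters}.

\sep

\bigskip
\noindent
\textbf{{\large Proofs}}

\medskip
Fix a standard probability space $(K,\kappa)$ and a Borel map
$\sigma:K\to\Lambda$ whose law $\nu$ satisfies
\begin{equation}\label{small}
\rho(\nu)\le 1/20 .
\end{equation}
We shall construct the action of $\F_2$ on the Bernoulli shift with base $K^5$,
and choose $K$ and $\sigma$ at the end.

By (\ref{small}), $\Lambda$ is infinite and $\kappa$ is not a point mass. Let
$Y\subset K^\Lambda$ be the conull set on which $\Lambda$ acts freely. Put
$X:=Y^5$, with the diagonal action. We write $\mu$ for the product measure on
any power of $Y$; it is non-atomic. For $x=(x_1,\dots,x_5)\in X$ and
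$1\le i\le5$, set
\[
s_i(x):=\sigma\bigl(x_i(e)\bigr)\in\Lambda ,
\]
where $e$ is the identity of $\Lambda$. The random variables
$x\mapsto s_i(gx)$, indexed by the pairs $(g,i)$, are independent with law
$\nu$.

Let $\GG$ be the graph with vertex set $X$ and edge set
$X\times\{1,\dots,5\}$, in which the edge $(x,i)$ joins $x$ to $s_i(x)x$. Call
this edge \dfn{red} if $i\in\{1,2\}$, \dfn{green} if $i\in\{3,4\}$, and
\dfn{blue} if $i=5$. Let $C_i$ be the Borel set of those $x$ for which $(x,i)$
lies on a cycle of $\GG$.

\begin{lemma}\label{cycles}
For each $i$, we have $\mu(C_i)\le1/10$.
\end{lemma}

\pf
Read a cycle through $(x,i)$ starting from $x$ along that edge, and let $\ell$
be its length. Its vertices are $h_0x,\dots,h_\ell x$, where
$h_k=g_k\cdots g_1$ and $h_0=h_\ell=e$. Its $k$th edge has an index $i_k$ and
is crossed in a direction $\epsilon_k=\pm1$. This means that the edge is
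\[
\begin{array}{lll}
(h_{k-1}x,\,i_k), & \text{with } s_{i_k}(h_{k-1}x)=g_k, & \text{if }\epsilon_k=1,\\[2pt]
(h_kx,\,i_k), & \text{with } s_{i_k}(h_kx)=g_k^{-1}, & \text{if }\epsilon_k=-1.
\end{array}
\]
Fix the data $(g_k,i_k,\epsilon_k)_{k\le\ell}$. As the action is free, whether
these $\ell$ edges are distinct does not depend on $x$. If they are, then the
$\ell$ conditions concern distinct independent variables, so they all hold with
probability $\prod_k\nu(g_k^{\epsilon_k})$. Now
\[
\sum_{g_\ell\cdots g_1=e}\ \prod_{k=1}^{\ell}\nu(g_k^{\epsilon_k})
=\langle Q_\ell\cdots Q_1\delta_e,\delta_e\rangle\le20^{-\ell},
\]
where $Q_k$ is $P_\nu$ or $P_\nu^*$ according to the sign of $\epsilon_k$.
Since $(i_1,\epsilon_1)=(i,1)$, there are $10^{\ell-1}$ choices of indices and
directions. Hence $\mu(C_i)\le\sum_{\ell\ge1}10^{\ell-1}20^{-\ell}=1/10$.
\eop

\medskip
The rule defining the red edges involves only $z=(x_1,x_2)$, so it also defines
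a graph on $Y^2$. Write $z\sim z'$ if $z$ and $z'$ lie in the same cluster of
that graph, and let $U\subset Y^2$ be the union of its infinite clusters. By
freeness, for every $w\in Y^3$ the red cluster of $(z,w)$ is
\begin{equation}\label{lift}
\{(gz,gw): g\in\Lambda,\ gz\sim z\}.
\end{equation}
Thus the red cluster of $x$ is infinite exactly when $(x_1,x_2)\in U$.
Symmetrically, its green cluster is infinite exactly when $(x_3,x_4)\in U$.
Both are infinite on
\[
V:=U\times U\times Y .
\]

\begin{lemma}\label{infinite}
We have $\mu(U)\ge4/5$, and hence $\mu(V)\ge3/5$.
\end{lemma}

\pf
A finite red cluster with $m$ vertices has $2m$ red edges. At most $m-1$ of
them are bridges of $\GG$, because bridges form a forest. So the average of
$\mathbf 1_{C_1}+\mathbf 1_{C_2}$ over the cluster exceeds $1$. By (C) and
Lemma~\ref{cycles}, $1-\mu(U)\le\mu(C_1)+\mu(C_2)\le1/5$.
\eop

\sep

Let $\RR$ be the equivalence relation on $X$ generated by the red and green
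edges together, and let $[x]$ denote the $\RR$-class of $x$.

\begin{lemma}\label{ergodic}
The restriction of $\RR$ to $V$ is ergodic.
\end{lemma}

\pf
Let $D\subset X$ be a Borel union of $\RR$-classes. We must show that
$\mathbf 1_D$ is a.e.\ constant on $V$. For $z\in Y^2$, put
$D_z:=\{w\in Y^3:(z,w)\in D\}$. By (\ref{lift}), we have $D_{gz}=gD_z$ whenever
$gz\sim z$.

We claim that $\mu(D_z)\in\{0,1\}$ for almost every $z\in U$. If not, there are
$\delta>0$ and a non-null Borel set $B\subset U$ on which
$\mu(D_z)(1-\mu(D_z))>\delta$. The measure algebra of $Y^3$ is separable, so it
is covered by countably many balls of radius $\delta/2$. Passing to a non-null
subset of $B$, we may therefore assume that
$\mu(D_z\mathbin{\triangle}D_{z'})\le\delta$ for all $z,z'\in B$. By (C), there
is a point $z\in B$ such that $gz\in B$ and $gz\sim z$ for infinitely many $g$.
All these $g$ satisfy $\mu(gD_z\mathbin{\triangle}D_z)\le\delta$. But the
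action on $Y^3$ is mixing, so
\[
\lim_{g\to\infty}\mu(gD_z\mathbin{\triangle}D_z)
=2\mu(D_z)\bigl(1-\mu(D_z)\bigr)>2\delta .
\]
This contradiction proves the claim.

Consequently, $\mathbf 1_D$ agrees a.e.\ on $V$ with a function of $(x_1,x_2)$.
Exchanging red and green shows that it also agrees a.e.\ on $V$ with a function
of $(x_3,x_4)$. Since $V$ is a product set, Fubini's theorem shows that
$\mathbf 1_D$ is a.e.\ constant there.
\eop

\sep

The blue edges now provide freeness.

\begin{proposition}\label{local}
There are an integer $N\ge1$, a Borel set $A\subset X$ of measure $1/N$, and
two automorphisms $t,u$ of $A$, inner for the orbit relation of $\Lambda$, such
that $t$ is ergodic and $t,u$ define an essentially free action of $\F_2$.
\end{proposition}

\pf
The variable $s_5(x)$ depends only on $x_5$, whereas each set $g^{-1}V$ depends
only on $x_1,\dots,x_4$. Therefore
\[
\mu\{x:s_5(x)x\in V\}=\sum_g\nu(g)\,\mu(g^{-1}V)=\mu(V).
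\]
By Lemmas~\ref{cycles} and~\ref{infinite}, the blue edge $(x,5)$ is a bridge
with both endpoints in $V$ with probability at least
$1-\frac1{10}-\frac25-\frac25>0$. Choose a Borel set $A$ of such points $x$, of
measure $1/N$ for some $N$, on which $s_5$ takes a constant value $s$.

Both $A$ and $sA$ lie in $V$, so the restrictions of $\RR$ to them are ergodic
by Lemma~\ref{ergodic}. By (B), there are ergodic automorphisms $t$ of $A$ and
$t'$ of $sA$, both inner for $\RR$. Set $u:=s^{-1}t's$, an automorphism of $A$.
An ergodic automorphism of a non-atomic space is aperiodic. After discarding a
$\Lambda$-invariant null set, we may thus assume that no non-zero power of $t$
or of $u$ fixes a point.

Let $\TT$ be the graph whose vertices are the $\RR$-classes, with one edge
$\beta(x)$ joining $[x]$ to $[sx]$ for each $x\in A$. This graph is a forest.
Indeed, a cycle through $\beta(x)$, filled in with red and green paths, would
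connect the endpoints of $(x,5)$ in $\GG$ without using that edge, which is a
bridge.

Take a reduced word in $t,u$ that is not a power of $t$. Apply it to a point of
$A$ one syllable at a time, and follow the class of the current point $y$ in
$\TT$. A syllable $t^k$ does not change the class. For a syllable $u^k$, we
have $su^ky=(t')^ksy\in[sy]$, so the class moves along two edges:
\[
[y]\ \xrightarrow{\ \beta(y)\ }\ [sy]=[su^ky]\
\xrightarrow{\ \beta(u^ky)\ }\ [u^ky].
\]
We obtain a walk of positive length in $\TT$. Any two consecutive edges of this
walk have the form $\beta(y),\beta(u^ky)$ or $\beta(y),\beta(t^ky)$ with
$k\ne0$, so they are distinct. Such a walk in a forest cannot be closed. Hence
the word fixes no point.
\eop

\medskip
It remains to spread this action over $X$, by inducing from a subgroup of index
$N$.

\begin{proposition}\label{global}
There is a measure-preserving, essentially free action of\/
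$\F_2=\langle a,b\rangle$ on $X$, with orbits contained in those of $\Lambda$,
for which $a$ is ergodic.
\end{proposition}

\pf
Take $N,A,t,u$ from Proposition~\ref{local}. Partition $X$ into $N$ sets of
measure $1/N$, one of which is $A$. The action of $\Lambda$ is ergodic, so (B)
identifies $X$ with $A\times\{0,\dots,N-1\}$, modulo null sets, in such a way
that $(x,j)$ lies in the $\Lambda$-orbit of $x$. Put $t_j:=u^jtu^{-j}$, and
define
\[
a(x,j):=\begin{cases}(x,j+1)&\text{if } j<N-1,\\ (tx,0)&\text{if } j=N-1,\end{cases}
\qquad\qquad b(x,j):=(t_{j+1}x,\,j).
\]
These automorphisms are inner for the orbit relation of $\Lambda$, and $a$ is
ergodic because it is a tower over $t$.

The stabilizer $H<\F_2$ of the level $A\times\{0\}$ consists of the words in
which the exponent sum of $a$ is divisible by $N$. It has the free basis
\[
a^N,\quad b,\quad a^{-1}ba,\quad\dots,\quad a^{-(N-1)}ba^{N-1}.
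\]
On that level, these elements act as $t_0,t_1,\dots,t_N$, which freely generate
a subgroup of the free group $\langle t,u\rangle$. By Proposition~\ref{local},
almost every point of $A\times\{0\}$ therefore has trivial stabilizer in $H$,
and hence in $\F_2$. Every orbit meets this level, so the action is essentially
free.
\eop

\sep

\noindent\textit{Proof of Theorem~\ref{main}.}\enspace
By (A), a high convolution power of a suitable measure is a finitely supported
$\nu$ with $\rho(\nu)<1/20$. Let $K=[0,1]$ and choose $\sigma$ with law $\nu$.
An isomorphism of probability spaces $[0,1]^5\simeq[0,1]$ identifies $X$
equivariantly with $[0,1]^\Lambda$, modulo null sets. Now apply
Proposition~\ref{global}.
\eop

\medskip
\noindent\textit{Proof of Theorem~\ref{discrete}.}\enspace
Since $|\rho(\nu)-\rho(\nu')|\le\|\nu-\nu'\|_1$, the condition $\rho(\nu)<1/20$
is open. We may thus take the values of $\nu$ to be multiples of $2^{-m}$ for
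some $m$. Then $\nu$ is the image of the uniform measure on $K=\{0,1\}^m$ under
some map $\sigma$. For $p$ near $1/2$, the image under $\sigma$ of the product
measure with parameter $p$ still satisfies (\ref{small}).
Proposition~\ref{global} gives the result with $n=5m$.
\eop

\sep

The independence of the coordinates is used throughout, and some hypothesis on
the action appears to be necessary: a recent preprint of Jiang and Wu
\cite{JW26} gives a free ergodic action of a non-amenable group whose orbit
relation contains no free action of $\F_2$. On the other hand, Bowen's theorem
\cite{Bo19} allows any non-trivial base. Our construction does not reach small
bases, since (\ref{small}) forces every atom of $\kappa$ to have mass at most
$1/20$.

\medskip
\noindent
\textbf{Question:} Can the construction be carried out on a sparse set of
points, so as to give a comparably short proof for the base $\{0,1\}$?

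\end{document}
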